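\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[equation]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Rel}{\mathrm{R}}
\newcommand{\vD}{\mathrm{vD}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\Cl}{\mathrm{C}\ell}
\newcommand{\real}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zt}{\mathbb{Z}_2}
\newcommand{\Kop}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\hotimes}{\mathbin{\hat{\otimes}}}
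\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spf}{sf}

\title[Fredholm operators and odd symmetries]{A direct comparison of the
Fredholm and van Daele pictures of twisted equivariant K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Kubota's theorem that the twisted equivariant
$\K$-theory of a $\Zt$-graded $\Cst$-algebra, defined by Fredholm operators,
agrees with a van Daele group of odd symmetries. The isomorphism sends a
symmetry to a line segment. To invert it, we subdivide a path of Fredholm
operators and group the terms of an alternating direct sum in two ways. The
proof uses no Kasparov product, no Bott periodicity and no exact sequence.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In the $\K$-theoretic classification of topological insulators \cite{Kit09}, a
group or groupoid $\G$ acts projectively, and its elements may be antilinear or
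reverse a grading. Freed and Moore \cite{FM13} encode these features in a twist
$(\phi,c,\tau)$. The resulting $\K$-groups are conveniently defined by Fredholm
operators. A gapped Hamiltonian, however, gives a self-adjoint unitary, which is
a cycle for the theories of Karoubi \cite{Kar78} and van Daele \cite{VD88} (see
\cite{Kel17}). Kubota connects the two descriptions in Theorem 5.11 of
\cite{Kub16}: if $\G$ is proper, has compact orbit space and has enough finite
dimensional representations, then
\[
{}^\phi\K^\G_{0,c,\tau}(SA)\cong{}^\phi\K^\G_{1,c,\tau}(A)_\vD
\]
naturally in the $\phi$-twisted $\Zt$-graded $\G$-$\Cst$-algebra $A$.

His proof follows Roe \cite{Roe04} and passes through the stable corona algebra.
It needs the long exact sequence of the van Daele groups, their Bott periodicity
by Cuntz's Toeplitz argument, and their vanishing on stable multiplier algebras.
It also needs the equivalence of homotopy and operator homotopy, which comes from
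the Kasparov product. In the absence of a groupoid, Bourne, Kellendonk and Rennie
\cite{BKR20} identify the van Daele group with $\KK(\Cl_{0,1},A)$ by a Cayley
transform. To reach $\K_0(SA)$ from there one still needs Bott periodicity. The
spectral flow of a general path in \cite{Wah07} and \cite{BCDR26} is also defined
through Bott periodicity, and \cite{AS26} relies on the known comparison with
$\KK$-theory. For spaces, Gomi \cite{Gom17} compares the Fredholm and Karoubi
pictures, and obtains periodicity from the Atiyah--Singer theorem on skew-adjoint
Fredholm operators.

Here we prove Kubota's theorem by writing down the inverse maps. Beyond basic
facts on Hilbert modules and Haar systems, we quote only the non-equivariant
Kasparov stabilization theorem. Section \ref{sec:def} contains the statement and
the definitions, including a group $\Rel(A)$ of pairs of symmetries with compact
difference. In Section \ref{sec:vD}, a routine finite dimensional approximation
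identifies $\Rel(A)$ with the van Daele group.

In Section \ref{sec:path} we identify $\Rel(A)$ with $\K_0(SA)$. The step that
replaces all the tools listed above is Lemma \ref{lem:key}: after adding a path
of symmetries, a path of Fredholm operators that starts at a symmetry is a compact
perturbation of a path of symmetries. Its proof consists of squaring one
$2\times2$ matrix and bracketing the sum
\[
F_{t_0}\oplus(-F_{t_1})\oplus F_{t_1}\oplus\dots\oplus(-F_{t_n})\oplus F_{t_n}
\]
in two ways. Section \ref{sec:triv}, which the main proof does not use, recovers
the presentation of $\K_0$ for trivially graded algebras and obtains Bott
periodicity as a consequence.

Several ideas are borrowed. Reading off the spectral flow from such a
perturbation is the method of Dai and Zhang \cite{DZ98} and of Wahl \cite{Wah07},
based on the spectral sections of Melrose and Piazza \cite{MP97}. Regrouping a
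direct sum along a subdivided homotopy is a familiar device for stable approximate
unitary equivalence of homomorphisms, as in \cite{Dad95}. The two groupings are
also the two pairings of Kitaev's chain \cite{Kit01}, and tridiagonal matrices
attached to paths occur in the approach of Barge and Lannes to periodicity
\cite{BL08}. What we add is the use of this device to construct the perturbation
for every path, and the resulting proof.

\subsection*{Notations}
The setting is that of Section 5 of \cite{Kub16}.
\begin{itemize}
\item $\G$ is a second countable, locally compact, Hausdorff, proper groupoid with
compact orbit space and Haar system $\{\lambda^x\}$. We fix a twist, that is,
homomorphisms $\phi,c\colon\G\to\Zt$ and a $\phi$-twisted extension $\G^\tau$ of
$\G$ by $\T$. We usually omit $\G,\phi,c,\tau$ from the names of $\K$-groups.

\item An \emph{algebra} is a $\phi$-twisted $\Zt$-graded $\G$-$\Cst$-algebra $A$,
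viewed as an upper semicontinuous bundle over $\G^0$. Thus $g$ acts by an even
$*$-isomorphism $\alpha_g$, antilinear exactly when $\phi(g)=1$. We write $\real$
for the algebra of scalars, $A^+$ for the fiberwise unitization and
$q\colon A^+\to\real\subset A^+$ for the scalar part. Gradings are denoted by
$\gamma$.

\item A \emph{module} is a graded Hilbert $A$-module $E$ with a continuous action
$u$ of $\G^\tau$ in which $\T$ acts by scalars, $u_g$ has degree $c(g)$, and
$\langle u_g\xi,u_g\eta\rangle=\alpha_g\langle\xi,\eta\rangle$. A
\emph{representation} $V$ is a module over $\real$ with locally trivial underlying
bundle. We write $V_A$ for the fiberwise tensor product $V\otimes A$ with the
diagonal grading and action.

\item An adjointable operator $T$ is \emph{invariant} if
$u_gT_{s(g)}u_g^{-1}=\gamma^{c(g)}(T_{r(g)})$. This is called graded
$\G$-invariance in \cite{Kub16}. The invariant operators form a real
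$\Cst$-algebra. A \emph{symmetry} is an odd invariant self-adjoint unitary.

\item As usual for groupoids \cite{LG99}, no decay along $\G^0$ is required of
operators. We call $T$ \emph{compact} if $fT\in\Kop(E)$ for all $f\in C_0(\G^0)$,
and write $T\equiv T'$ if $T-T'$ is compact.

\item An \emph{isometry} $\iota\colon E'\to E$ is an even equivariant module map
that preserves inner products. It need not be adjointable. It induces an
injective $*$-homomorphism $\iota_*$ on compact operators, given on rank one
operators by $\theta_{\xi,\eta}\mapsto\theta_{\iota\xi,\iota\eta}$.

\item If $X$ is odd, invariant, self-adjoint and invertible, then
$\sgn X=X|X|^{-1}$ is a symmetry that depends norm continuously on $X$. If
$X^2\equiv1$, then $\sgn X\equiv X$.

\item We put $I=[0,1]$, $IA=C(I,A)$ and $SA=C_0((0,1),A)$, and likewise for
modules. A subscript $t\in I$ means evaluation. A self-adjoint operator on $IE$ is
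a bounded strongly continuous family of self-adjoint operators on $E$.
\end{itemize}

\section{Twisted equivariant K-groups}\label{sec:def}

We begin with the statement, and then define its terms. Let
$H={}^\phi\mathscr{H}^{c,\tau}_\G$ be the twisted regular representation with
infinite multiplicity, which is recalled before Lemma \ref{lem:stab}.

\begin{thm}[Theorem 5.11 of \cite{Kub16}]\label{thm:main}
Assume that $H$ is AFGP, that is, a direct sum of finite dimensional
representations. For every algebra $A$, the formula
\[
[z]\longmapsto\bigl[S\wt V_A,\ (1-t)\,q(z)+tz\bigr]
\]
defines a natural isomorphism of abelian groups
${}^\phi\K^\G_{1,c,\tau}(A)_\vD\to{}^\phi\K^\G_{0,c,\tau}(SA)$.
\end{thm}

Grade $\real^4$ by $\mathrm{diag}(1,-1,1,-1)$, and consider the anticommuting
matrices
\[
\rho=\begin{pmatrix}0&0&1&0\\0&0&0&1\\1&0&0&0\\0&1&0&0\end{pmatrix},\qquad
v=\begin{pmatrix}0&1&0&0\\1&0&0&0\\0&0&0&-1\\0&0&-1&0\end{pmatrix}.
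\]
For a module $E$, let $\wt E=\real^4\otimes E$, with the diagonal grading and the
action $\rho^{c(g)}\otimes u_g$. Then $v=v\otimes1$ is a symmetry of $\wt E$. The
unit vector $e=(1,0,1,0)/\sqrt2$ is even and fixed by $\rho$, so
$E\cong e\otimes E$ is a direct summand of $\wt E$.

\begin{defn}
For $B=A^+$ or $\real$ and a finite dimensional representation $V$, let
$\mathrm{F}_V(B)$ be the space of symmetries of $\wt V_B$ with the norm topology.
Put $\mathbf{K}(B)=\varinjlim_V\pi_0\mathrm{F}_V(B)$, where an isometric inclusion
$V\subset V'$ acts by $z\mapsto z\oplus v$. This is a monoid under direct sum, with
zero $[v]$. The \emph{van Daele group} $\K_1(A)_\vD$ is the kernel of
$q_*\colon\mathbf{K}(A^+)\to\mathbf{K}(\real)$.
\end{defn}

That this monoid is a group will follow from the proof. In \cite{Kub16} the
operators on $\wt V_B$ are written $\hat{\mathbb{M}}^c_{2,2}(B)\hotimes\Kop(V)$.
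The action on $B\hotimes\Kop(V)$ is understood to be the one induced from the
module $V_B$, as is needed there to pass from symmetries to Kasparov bimodules. In
graded tensor notation it includes the Koszul sign $(-1)^{c(g)|b|}$ on $b\in B$.

Since the orbit map is open and the orbit space is compact, there is
$h\in C_c(\G^0,[0,1])$ that takes the value $1$ on every orbit. The fiber norms of
an invariant operator $T$ are constant on orbits, so
\begin{equation}\label{eq:norm}
\|T\|=\|hT\|.
\end{equation}
Hence invariant compact operators have the two usual properties of elements of
$\Kop(E)$. On $IE$ they are the norm continuous families of invariant compact
operators. Also, multiplication by one of them, on either side, turns bounded
strong convergence of invariant self-adjoint operators into norm convergence.

By properness, $m(x)=\int h(s(g))^2\,d\lambda^x(g)$ is finite and continuous. It is
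positive and constant on orbits. So $\chi=h/\sqrt m\in C_c(\G^0)$ satisfies
$\int\chi(s(g))^2\,d\lambda^x(g)=1$ for all $x$.

\begin{defn}
A \emph{cycle} $(E,F)$ over $A$ is a module with an odd invariant self-adjoint
operator such that $F^2\equiv1$. A \emph{pair} $(E,P,Q)$ is a module with two
symmetries such that $P\equiv Q$. The \emph{defect} $\delta$ is $F^2-1$ for a
cycle and $Q-P$ for a pair. A cycle or pair is \emph{degenerate} if $\delta=0$.
A \emph{homotopy} is a cycle or pair over $IA$; it connects its evaluations at $0$
and $1$, up to unitary equivalence. We write $\K_0(A)$ and $\Rel(A)$ for the
monoids of homotopy classes of cycles and of pairs.
\end{defn}

\begin{lem}\label{lem:core}
Consider a cycle or pair on $E$. Let $E'\subset E$ be a closed submodule, stable
under the grading, the action and the given operators, such that $\delta$ comes
from a compact operator on $E'$. Then the cycle or pair is homotopic to its
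restriction to $E'$. This applies to the \emph{core} $E'=\overline{\delta E}$,
which is countably generated.
\end{lem}
\begin{proof}
The constant operators on $\{\xi\in IE\mid\xi(1)\in E'\}$ give the homotopy. The
core is stable because $F\delta=\delta F$ for a cycle, while $P\delta=-\delta Q$
and $Q\delta=-\delta P$ for a pair. Take $f\in C_0(\G^0)$ strictly positive and put
$k=f\delta\in\Kop(E)$. The core is $\overline{kE}$, and
$k\in\overline{k\Kop(E)k}=\Kop(\overline{kE})$. If $k$ is a limit of finite sums of
operators $\theta_{\xi_i,\eta_i}$, $i\in\mathbb{N}$, then the $k\xi_i$ generate
$\overline{k^2E}=\overline{kE}$.
\end{proof}

In particular, degenerate objects represent zero. Taking cores commutes with
evaluating homotopies. So $\K_0(A)$ and $\Rel(A)$ do not change if all modules are
required to be countably generated.

It follows that $\K_0(A)$ is the group ${}^\phi\KK^\G_{c,\tau}(\real,A)$ of
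\cite{Kub16}, by the two standard normalizations of a Kasparov bimodule
$(E,\varphi,F)$. One first compresses by the projection $\varphi(1)$. One then
replaces $F$ by the invariant compact perturbation with fibers
$\int\chi(s(g))^2(-1)^{c(g)}u_gF_{s(g)}u_g^{-1}\,d\lambda^x(g)$. Both steps
preserve the homotopy class, fix cycles, and apply equally to homotopies.

For symmetries $P\equiv Q\equiv Q'$ of one module, we have
\begin{equation}\label{eq:add}
[P,Q]+[Q,Q']=[P\oplus Q,\,Q\oplus Q']=[P\oplus Q,\,Q'\oplus Q]=[P,Q']
\end{equation}
in $\Rel(A)$. The middle step conjugates the second symmetry by rotation matrices,
which commute with it modulo compact operators. Taking $Q'=P$ shows that $\Rel(A)$
is an abelian group.

Finally we recall $H_A$. Consider the continuous compactly supported sections $f$
of $r^*A$ over $\G^\tau$ with $f(\zeta g)=\bar\zeta f(g)$ for $\zeta\in\T$. Their
completion is a module $L_A$, with
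\begin{gather*}
\langle f,f'\rangle(x)=\int f(g)^*f'(g)\,d\lambda^x(g),\\
(u_gf)(g')=\alpha_g(f(g^{-1}g')),\qquad(\gamma f)(g)=(-1)^{c(g)}\gamma(f(g)).
\end{gather*}
The module $H_A$ is the sum of countably infinitely many copies of $L_A$ and as
many copies with reversed grading. The next lemma is known (\cite{Tu99},
\cite{Pat12}, and \cite{Kub16} in the twisted case). We include the averaging
proof, which goes back to \cite{MP84}.

\begin{lem}\label{lem:stab}
If $E$ is countably generated, then $E\oplus H_A\cong H_A$. Hence also
$E\oplus\wt H_A\cong\wt H_A$.
\end{lem}
\begin{proof}
Kasparov's theorem (Theorem 6.2 of \cite{Lan95}) states that
$E\oplus\ell^2(B)\cong\ell^2(B)$ for a countably generated Hilbert module $E$ over
a $\Cst$-algebra $B$. Take for $B$ the ordinary unitization of $A$ and project the
standard basis to $E$. This gives $\xi_j\in E$ with $\sum_j\theta_{\xi_j,\xi_j}=1$
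strongly. Averaging this identity with its image under $\gamma$ replaces the
$\xi_j$ by their even and odd parts, so we may take them homogeneous.

For compactly supported $\eta\in E$ put
\[
(\iota_j\eta)(g)=\chi(s(g))\,\bigl\langle u_g\xi_j(s(g)),\eta(r(g))\bigr\rangle .
\]
This section has compact support by properness. The map $\iota_j$ into $L_A$ is
equivariant and has the degree of $\xi_j$. The series
$\sum_j(\iota_j\eta)(g)^*(\iota_j\eta)(g)$ converges uniformly to
$\chi(s(g))^2\langle\eta,\eta\rangle(r(g))$. Integrating, we see that $(\iota_j)_j$
extends to an isometry $E\to H_A$, where $\iota_j$ maps to a reversed copy of $L_A$
if $\xi_j$ is odd. This isometry is adjointable, because on compactly supported
sections $\iota_j$ has the adjoint
\[
(\iota_j^*f)(x)=\int\chi(s(g))\,\bigl(u_g\xi_j(s(g))\bigr)f(g)\,d\lambda^x(g).
\]
So $H_A\cong E\oplus E'$ for some $E'$, and
$H_A\cong H_A^\infty\cong E^\infty\oplus(E')^\infty$ absorbs $E$.
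\end{proof}

\section{The van Daele group and pairs of symmetries}\label{sec:vD}

This is the only part of the proof that uses the AFGP hypothesis. For similar
finite dimensional reductions see \cite{Gom17} and Section 2 of \cite{BKR20}.

\begin{prp}\label{prp:vD}
If $H$ is AFGP, then $J[z]=[\wt V_A,q(z),z]$ defines a natural isomorphism
$J\colon\K_1(A)_\vD\to\Rel(A)$.
\end{prp}
\begin{proof}
The map $J$ is well defined and additive, since stabilizing $z$ adds a degenerate
pair. A homomorphism $f\colon A\to B$ sends $(\wt V_A,q(z),z)$ to the restriction of
$(\wt V_B,q(z),f(z))$ to $\wt V\otimes\overline{f(A)B}$. So $J$ is natural by Lemma
\ref{lem:core}. We construct its inverse.

\emph{Step 1: every class has a representative with $q(z)=v$.}
After enlarging $V$, there is a path from $q(z)$ to $v$ in $\mathrm{F}_V(\real)$. If
$a,b$ are symmetries with $\|a-b\|<2$, then $(a+b)^2=4-(a-b)^2$ is invertible and
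commutes with $a$ and $b$. Since $(a+b)a=b(a+b)$, the even invariant unitary
$\sgn(a+b)\,a$ conjugates $a$ to $b$. It equals $1$ when $a=b$. Subdividing the
path, we get a path $w_t$ of even invariant unitaries of $\wt V$ with $w_0=1$ and
$w_1q(z)w_1^*=v$. Replace $z$ by $w_1zw_1^*$.

We identify the elements of $\mathrm{F}_V(A^+)$ with scalar part $v$ with the
symmetries $z\equiv v$ of $\wt V_A$.

\emph{Step 2: infinite sums.}
Let $W$ be a countable direct sum of finite dimensional representations, and let
$p_n$ project $\wt W_A$ onto the first $n$ summands. Given a symmetry $z\equiv v$ of
$\wt W_A$, consider the odd invariant self-adjoint operators $y\equiv v$ such that
\[
\|y-z\|<1,\qquad y-v=p_n(y-v)p_n\ \text{ for some }n.
\]
They are invertible and form a convex set. By \eqref{eq:norm}, this set contains
$v+p_n(z-v)p_n$ for large $n$. For such a $y$ we have $\sgn y=z'\oplus v$, where
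$z'\equiv v$ is a symmetry of $p_n\wt W_A$. Put $\kappa(z)=[z']\in\K_1(A)_\vD$. By
convexity, this does not depend on $y$. The function $\kappa$ is locally constant,
because the same $y$ serves for all symmetries near $z$. It is unchanged if we add
summands to $W$ and extend $z$ by $v$.

\emph{Step 3: the inverse.}
Let $(E,P,Q)$ be a countably generated pair. An \emph{embedding} of it is an
isometry $\iota\colon E\to\wt W_A$, with $W$ as in Step 2, such that
$\iota P=v\iota$. One exists with $W=H$: regard $E$ as a submodule of $H_A$ by Lemma
\ref{lem:stab}, and put
\[
\iota\xi=(e\otimes\xi+ve\otimes P\xi)/\sqrt2 .
\]
For any embedding, $z_\iota=v+\iota_*(Q-P)$ is a symmetry, since
$z_\iota^2-1=\iota_*(Q^2-P^2)=0$. Define $d(E,P,Q)=\kappa(z_\iota)$.

For two embeddings $\iota,\iota'$, the embeddings
$\xi\mapsto(\cos\vartheta\,\iota\xi,\ \sin\vartheta\,\iota'\xi)$ give a norm
continuous path from $z_\iota\oplus v$ to $v\oplus z_{\iota'}$. So $d$ does not
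depend on the embedding. An embedding of a countably generated pair over $IA$ gives
a norm continuous path of symmetries $z_\iota$. So $d$ is well defined on $\Rel(A)$.

Lemma \ref{lem:core} applied to $\iota E$, followed by $\sgn$ of the segment from
$z_\iota$ to $y$, gives
\[
[E,P,Q]=[\wt W_A,v,z_\iota]=[\wt W_A,v,z'\oplus v]=J[z'].
\]
Hence $Jd=\mathrm{id}$. If $q(z)=v$, then the inclusion $\iota$ of the core of
$(\wt V_A,v,z)$ is an embedding with $z_\iota=z$. Hence $dJ=\mathrm{id}$ by Step 1.
\end{proof}

\section{Paths of Fredholm operators}\label{sec:path}

A \emph{trivialization} of a cycle $(\cE,F)$ over $IA$ consists of a degenerate
cycle $(\cD,T)$ over $IA$ and a symmetry $P$ of $\cE\oplus\cD$ such that
\[
P\equiv F\oplus T,\qquad P_0=F_0\oplus T_0 .
\]
Even on a constant module, $F_t$ is only strongly continuous in $t$, so
$P$ cannot be found by lifting a norm continuous path from the Calkin algebra. We
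construct it by a formula.

\begin{lem}\label{lem:key}
Every countably generated cycle $(\cE,F)$ over $IA$ with $F_0^2=1$ has a
trivialization. It can be chosen with $\cE\oplus\cD\cong IM$ for a module $M$ over
$A$.
\end{lem}
\begin{proof}
After adding the degenerate cycle $(\wt H_{IA},v)$, we may assume $\cE=IE$ by Lemma
\ref{lem:stab}. We may also assume $\|F\|\le1$, since applying the odd function
$\max(-1,\min(1,\cdot))$ is a compact perturbation that fixes $F_0$. Then
$k_t=(1-F_t^2)^{1/2}$ is a norm continuous family of even invariant compact
operators, and $k_0=0$.

Let $E^\op$ be $E$ with the grading $-\gamma$ and the action $(-1)^{c(g)}u_g$. The
identity map $E\to E^\op$ is odd and invariant. So, for $a,b\in I$, the operator
\[
N(a,b)=\begin{pmatrix}F_a&k_a\\k_a&-F_b\end{pmatrix}
\]
is odd, invariant and self-adjoint, both on $E\oplus E^\op$ and on $E^\op\oplus E$.
Its square is
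\[
N(a,b)^2=\begin{pmatrix}1&k_a(F_a-F_b)\\(F_a-F_b)k_a&1+k_a^2-k_b^2\end{pmatrix}.
\]
Here $F$ occurs only multiplied by the compact operator $k_a$, so the square is
\emph{norm} continuous on $I^2$. It equals $1$ when $a=b$. Hence there is $n$ such
that $\|N(a,b)^2-1\|\le1/2$ whenever $|a-b|\le1/n$.

For $t\in I$ put $t_j=(1-j/n)t$, so that $t_0=t$ and $t_n=0$. Let
$M=E\oplus E^\op\oplus E\oplus\dots\oplus E^\op\oplus E$, with $2n+1$ summands.
Define $X$ and $T$ by
\begin{align*}
X_t&=N(t_0,t_1)\oplus N(t_1,t_2)\oplus\dots\oplus N(t_{n-1},t_n)\oplus F_0,\\
F_t\oplus T_t&=F_t\oplus\bigl(-N(t_1,t_1)\bigr)\oplus\dots\oplus
\bigl(-N(t_n,t_n)\bigr).
\end{align*}
Then $T$ is a symmetry, and $X$ is invertible on $IM$ because $\|X^2-1\|\le1/2$.
Both displayed matrices have the diagonal
\[
(F_{t_0},\,-F_{t_1},\,F_{t_1},\,\dots,\,-F_{t_n},\,F_{t_n}),
\]
and each of their other entries is $0$ or $\pm k_{t_j}$. Therefore
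$X\equiv F\oplus T$ and $X_0=F_0\oplus T_0$. Take $P=\sgn X$.
\end{proof}

A \emph{path} for $A$ is a cycle $(\cE,F)$ over $IA$ such that $F_0$ and $F_1$ are
symmetries. A homotopy of paths is a path for $IA$. Every cycle over the ideal $SA$
is a path, and the core of a path is a cycle over $SA$. The homotopy of Lemma
\ref{lem:core} from a path to its core is a homotopy of paths. So $\K_0(SA)$ is the
set of homotopy classes of paths, and paths and homotopies may be taken countably
generated.

\begin{prp}\label{prp:path}
The map $\Phi\colon\Rel(A)\to\K_0(SA)$ given by
\[
\Phi[E,P,Q]=[IE,\ (1-t)P+tQ]
\]
is a natural isomorphism.
\end{prp}
\begin{proof}
The construction respects homotopies, direct sums and homomorphisms of algebras.
For a countably generated path $(\cE,F)$, choose a trivialization $(\cD,T,P)$ and
define the spectral flow
\[
\spf(\cE,F)=[\cE_1\oplus\cD_1,\ P_1,\ F_1\oplus T_1]\in\Rel(A).
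\]

\emph{It is well defined.}
Let $(\cD',T',P')$ be another trivialization. Adding $T'$ to both $T$ and $P$
changes the pair only by a degenerate one, and so does adding $T$ to both $T'$ and
$P'$. So we may assume $(\cD,T)=(\cD',T')$. Then $(P,P')$ is a pair over $IA$ that is
degenerate at $0$. Hence $[P_1,P_1']=0$, and the two classes agree by
\eqref{eq:add}. Next, apply Lemma \ref{lem:key}, with $IA$ in place of $A$, to a
homotopy of paths. The trivialization restricts to trivializations of the two
paths, and the resulting pair over $IA$ connects their spectral flows. Thus $\spf$
is defined on $\K_0(SA)$.

\emph{We have $\spf\circ\,\Phi=\mathrm{id}$.}
The path $(1-t)P+tQ$ is trivialized by $\cD=0$ and the constant symmetry $P$. Its
spectral flow is therefore $[E,P,Q]$.

\emph{We have $\Phi\circ\spf=\mathrm{id}$.}
By Lemma \ref{lem:key}, every class is represented by a path $(IM,F)$ with a
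symmetry $P\equiv F$ such that $P_0=F_0$. Its spectral flow is $[M,P_1,F_1]$. The
paths $F_t$ and $(1-t)P_t+tF_t$ have the same endpoints and compact difference, so
the segment between them is a homotopy of paths. Now consider, for $a\in I$,
\[
(1-t)P_\mu+tF_\mu,\qquad\mu=a+(1-a)t .
\]
This differs from the symmetry $P_\mu$ by a norm continuous family of compact
operators. It equals the symmetry $P_a$ at $t=0$ and the symmetry $F_1$ at $t=1$.
So it is a homotopy of paths from $(1-t)P_t+tF_t$ to $(1-t)P_1+tF_1$, and the last
path represents $\Phi[M,P_1,F_1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:core}, restricting a path on $I\wt V_A$ to $S\wt V_A$ does not
change its class. So the map in the statement is $\Phi\circ J$. By Propositions
\ref{prp:vD} and \ref{prp:path}, $J$ and $\Phi$ are natural additive bijections,
and $\Rel(A)$ is an abelian group by \eqref{eq:add}.
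\end{proof}

\section{Trivially graded algebras and periodicity}\label{sec:triv}

We close with two by-products. Both use the following bounded version of the
Cayley transform of \cite{Tro00} and \cite{BKR20}.

\begin{lem}\label{lem:polar}
On a Hilbert module, the formulas
\[
P=F-\epsilon(1-F^2)^{1/2},\qquad Q=F+\epsilon(1-F^2)^{1/2}
\]
give a bijection between the following two kinds of data.
\begin{enumerate}
\item A self-adjoint contraction $F$ such that $1-F^2$ is compact with dense range,
and a self-adjoint unitary $\epsilon$ that anticommutes with $F$.
\item Self-adjoint unitaries $P,Q$ such that $Q-P$ is compact with dense range.
\end{enumerate}
\end{lem}
\begin{proof}
Data (1) give data (2) by squaring. Conversely, $F=(P+Q)/2$ and $D=(Q-P)/2$
anticommute, and $F^2+D^2=1$. Since $D$ has dense range, $|D|\xi\mapsto D\xi$ extends
uniquely to a self-adjoint unitary $\epsilon$. It anticommutes with $F$, because $F$
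commutes with $|D|=(1-F^2)^{1/2}$.
\end{proof}

Let $A$ be trivially graded. A \emph{gradation} of an ungraded module is a
self-adjoint unitary $P$ with $u_gP=(-1)^{c(g)}Pu_g$. Define $\mathscr{K}_0(A)$ in the
same way as $\K_1(A)_\vD$, using gradations of $V_{A^+}$ and the base point
$\gamma_V$ in place of symmetries of $\wt V_{A^+}$ and $v$.

\begin{cor}[cf.\ Theorem 5.14 (1) of \cite{Kub16}]
If $H$ is AFGP and $A$ is trivially graded, then $\K_0(A)\cong\mathscr{K}_0(A)$.
\end{cor}
\begin{proof}
Normalize cycles so that $\|F\|\le1$ and pass to cores. Apply Lemma \ref{lem:polar},
over $A$ and over $IA$, with $\epsilon$ the grading operator. This identifies
$\K_0(A)$ with the group of homotopy classes of pairs of gradations $P\equiv Q$. The
proof of Proposition \ref{prp:vD}, with $(W,\gamma_W)$ in place of $(\wt W,v)$,
identifies that group with $\mathscr{K}_0(A)$. The embedding in Step 3 now comes from
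Lemma \ref{lem:stab} applied to $E$ graded by $P$.
\end{proof}

\begin{remk}
Let $A$ be any algebra, and let $\epsilon$ be the odd self-adjoint generator of
$\Cl_{0,1}$. A Kasparov $\Cl_{0,1}$-$A$ bimodule can be normalized as in Section
\ref{sec:def}. Replacing $F$ by $(F-\epsilon F\epsilon)/2$ and truncating makes it a
contraction that anticommutes with $\epsilon$. On cores, Lemma \ref{lem:polar} then
gives ${}^\phi\KK^\G_{c,\tau}(\Cl_{0,1},A)\cong\Rel(A)$. So Proposition
\ref{prp:path} yields the Bott periodicity isomorphism
\[
{}^\phi\KK^\G_{c,\tau}(\Cl_{0,1},A)\cong{}^\phi\KK^\G_{c,\tau}(\real,SA),
\]
without the AFGP hypothesis.
\end{remk}

\end{document}
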